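# Vacuum-expectation-values at three-loops in three-flavour CHPT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the vacuum energy of three-flavour Chiral Perturbation Theory (CHPT) to three loops, in the isospin limit and for arbitrary $m_s/\hat m$. Its derivatives give $\langle\bar uu\rangle$ and $\langle\bar ss\rangle$ at order $p^8$. We extract the logarithms in the $m_s^3$ term of the two-flavour condensate and evaluate them with the $L_i^r$ fitted to $K_{\ell4}$.

---

This note extends one of the two-loop calculations reported by Amorós, Bijnens and Talavera [1], that of the vacuum-expectation-values, by a full chiral order. The lowest-order parameters are $F_0$, $B_0\hat m$ and $B_0m_s$. We also need $L_1,\dots,L_8$ and $H_2$ at order $p^4$ [2], and the $p^6$ constants [3] that occur in the masses and the vacuum energy. Only four combinations of the $p^8$ constants [4] contribute.

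For $m_s\ne\hat m$ the condensates are known at one loop [2] and two loops [5], as is their expansion in $m_s$ [6,7]. Three-loop results exist for the pressure of the pion gas [8], and for the mass, decay constant and two-point functions with two flavours [9,10]. For equal masses the leading logarithms are known to high order [11]. To our knowledge, what follows is the first complete three-loop result with non-degenerate pions, kaons and eta.

The masses, decay constants and $K_{\ell4}$ form factors remain at two loops. We therefore make no new fit of the $L_i^r$, and the fits [12] that succeeded Ref. [1] are not superseded.

Let $\chi=2B_0\,{\rm diag}(\hat m,\hat m,m_s)$, and let $\langle\ \rangle$ around a flavour matrix denote its trace. The lowest-order squared masses $x_a$ of $\pi,K,\eta$ are $p=2B_0\hat m$, $k=B_0(\hat m+m_s)$ and $e=(4k-p)/3$. We set
$$X=2k+p,\quad \Delta=k-p,\quad h=16k-7p,\quad \ell_i=16\pi^2L_i^r,\quad \Lambda=4\pi F_0 .$$
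The vacuum energy density and the condensates are
$$\Omega=F_0^2\Big(-\frac X2+\frac{\omega_4}{\Lambda^2}+\frac{\omega_6}{\Lambda^4}+\frac{\omega_8}{\Lambda^6}\Big),\qquad
\langle\bar uu\rangle=B_0\big(\partial_p+\tfrac12\partial_k\big)\Omega,\qquad \langle\bar ss\rangle=B_0\partial_k\Omega. \tag{1}$$

Sums over $a$ run over all eight mesons. Define
$$g_a=x_a\ln\frac{x_a}{\mu^2},\qquad g_a'=1+\ln\frac{x_a}{\mu^2},\qquad N_a=x_ag_a,\qquad \hat N_a=N_a-\tfrac12x_a^2,$$
with $(P,Q,E)=(g_\pi,g_K,g_\eta)$, $N=\sum N_a$ and $\hat N=\sum\hat N_a$. The one-loop mass shifts [2] are $(\delta^g_a+\delta^L_a)/\Lambda^2$, where
$$\delta^g_\pi=\tfrac12pP-\tfrac16pE,\qquad \delta^g_K=\tfrac13kE,\qquad \delta^g_\eta=-\tfrac12pP+\tfrac43kQ-\tfrac1{18}hE,$$
$$\delta^L_a=8(2\ell_6-\ell_4)Xx_a+8(2\ell_8-\ell_5)x_a^2+\tfrac{128}9(3\ell_7+\ell_8)\Delta^2\delta_{a\eta}.$$
We write $Z_a^L=8\ell_4X+8\ell_5x_a$, and $\delta^C_a/\Lambda^4$ for the tree-level $C_i^r$ term in $M_a^2$, given in Ref. [13]. The known orders are
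$$\omega_4=\tfrac14\hat N-4\ell_6X^2-(2\ell_8+16\pi^2H_2^r)\langle\chi^2\rangle,\qquad
\omega_6=W+\tfrac12\sum\delta^L_ag_a+\omega_6^{\rm tree},$$
with $W=\frac14\sum\delta^g_ag_a$.

**The new result is**
$$\begin{aligned}\omega_8={}&\mathcal T+\mathcal B+\sum_{i=1}^8\ell_iA_i+\sum_a\Big[\tfrac14(\delta^g_a+\delta^L_a)^2g'_a+\tfrac12(\delta^C_a-Z^L_a\delta^L_a)g_a\Big]\\&+r_1X^4+r_2X^2\langle\chi^2\rangle+r_3\langle\chi^2\rangle^2+r_4X\langle\chi^3\rangle .\end{aligned}\tag{2}$$
The $L_i^r$ and $C_i^r$ are in the standard CHPT scheme. The $r_j$ are the $p^8$ constants, and differ from the minimally subtracted ones by pure numbers. The pure three-loop pieces $\mathcal T$ and $\mathcal B$ are
$$\mathcal T=\tfrac5{16}pP^3-\tfrac1{16}pP^2E+\tfrac1{48}pPE^2+\tfrac{64k-31p}{1296}E^3-\tfrac38kP^2Q+\tfrac34kPQE+\tfrac{53}{72}kQE^2,\tag{3}$$
$$\begin{aligned}\mathcal B={}&-\tfrac32\big(J_{pp|pp}+J_{kk|kk}\big)+\tfrac{p^2}{16}I_{pppp}-\tfrac{p^2}{24}I_{ppee}-\tfrac{h^2}{3888}I_{eeee}\\
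&-3J_{pk|pk}+\tfrac38\big[J+(p+k)S+k^2I\big]_{pp|kk}\\
&-\tfrac18\big[9J+(13k-3p)S+\tfrac{25}9k^2I\big]_{ee|kk}-\tfrac14\big[9J+3(p+k)S+k^2I\big]_{pe|kk}.\end{aligned}\tag{4}$$
The subscripts are the four squared masses. The functions $I,S,J$ are the finite one-dimensional integrals (12)–(14). The coefficients of the $\ell_i$ are
$$\begin{aligned}
A_1={}&-4N^2-2\textstyle\sum\hat N_a^2,\qquad A_2=-\hat N^2-\sum(4N_a^2+\hat N_a^2),\\
A_3={}&-18N_\pi^2-24N_\pi N_K-4N_\pi N_\eta-24N_K^2-\tfrac{40}3N_KN_\eta-2N_\eta^2\\
&-3\hat N_\pi^2-6\hat N_\pi\hat N_K-2\hat N_\pi\hat N_\eta-6\hat N_K^2-\tfrac23\hat N_K\hat N_\eta-\hat N_\eta^2,\\
A_4={}&4N^2-16XW,\qquad A_6=-A_4-8\textstyle\sum N_a^2,\\
A_5={}&12p^2P^2+24pkPQ+24k^2Q^2+4p(p+e)PE+\tfrac89k(8k-5p)QE+\tfrac49ehE^2,\\
A_7={}&\tfrac{32}9\Delta E\,[9pP-6kQ-(8k-5p)E],\\
A_8={}&-24p^2P^2-48pkPQ-48k^2Q^2-16p^2PE-\tfrac{16}3k(4k-3p)QE-\big(8p^2+\tfrac{256}9k\Delta\big)E^2 .
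\end{aligned}\tag{5}$$
The constants $L_1^r,L_2^r,L_3$ measured in $K_{\ell4}$ enter the condensates for the first time at this order.

The derivation is in Appendices A and B. It was done by hand and passes six checks.

1. With the known running of the $L_i^r$, all terms quadratic in the $g_a$ cancel in $\mu\,d\omega_8/d\mu$, for all $p$ and $k$.
2. The $p\ln p$ term of $\omega_8$ cancels, as the Adler zero requires.
3. For equal masses the triple logarithm of the condensate has coefficient $988/81$, or $9/2$ with pions only. Both agree with Table 5 of Ref. [11].
4. With pions only we recover the three-loop simple pole $\gamma^{(1)}=-143/8$ of $\tilde r_{S0}$ in Table 1 of Ref. [10].
5. The $p^2\ln p$ term determines the two-flavour constant $B$ to two loops. Its pure-loop logarithms and its terms linear in $L_1,L_2,L_3,L_7$ agree with Ref. [7].
6. At fixed $g_a$ we have $A_6+A_7-2A_8=16p[(2k-p)\partial_p+k\partial_k]W$, as Kaplan–Manohar invariance [14] requires.

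We now turn to the ratio of the two- and three-flavour chiral-limit condensates, which is free of contact terms. Put $y=B_0m_s/\Lambda^2$, $L=\ln(B_0m_s/\mu^2)$ and $\rho=\ln\frac43$. Then
$$\Sigma(2)/\Sigma(3)=1+\sigma_1y+\sigma_2y^2+\sigma_3y^3+\dots$$
Here $\sigma_1=32\ell_6-L-\frac29(L+\rho)$, and $\sigma_2$ is known [6,7]. Appendix C gives the pure-loop part of the new coefficient:
$$\begin{aligned}\sigma_3^{\rm loop}&=-\tfrac{7837}{1458}L^3+\big(\tfrac{66565}{4374}-\tfrac{1007}{243}\rho\big)L^2-\big(\tfrac{395551}{69984}-\tfrac{17938}{2187}\rho+\tfrac{242}{243}\rho^2\big)L+{\rm const}\\&=-5.375L^3+14.026L^2-3.375L+{\rm const}.\end{aligned}\tag{6}$$
The constant combines with the unknown $r_j$, and we have not evaluated it. The rest of $\sigma_3$ follows by differentiating the elementary terms of (2). Table 1 lists the part linear in the $\ell_i$.

**Table 1.** Coefficients of $\ell_iL^2$ and $\ell_iL$ in $\sigma_3$, and the main fit of Ref. [1].

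| $i$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $\ell_iL^2$ | 248.3 | 112.3 | 106.8 | −137.5 | −52.5 | 182.5 | −2.4 | 104.3 |
| $\ell_iL$ | 137.3 | 5.5 | 52.7 | −56.4 | −18.7 | 49.3 | 13.0 | 41.8 |
| $10^3L_i^r$ | 0.52 | 0.72 | −2.70 | 0 | 0.65 | 0 | −0.26 | 0.47 |

As an illustration we use this fit with $\mu=770$ MeV, $B_0m_s=(485\ {\rm MeV})^2$ and $F_0=92.2$ MeV. We set the $C_i^r$ and the $L$-independent part of $\sigma_3$ to zero. Including the terms bilinear in the $\ell_i$, this gives $\sigma_3=-5.4L^3+4.1L^2-11.6L$ and, order by order,
$$\Sigma(2)/\Sigma(3)\approx1+0.19+0.03+0.10 .$$
The three-loop logarithms exceed the two-loop term. Their effect equals that of a shift of $0.1\times10^{-3}$ in $L_6^r$, which Ref. [1] set to zero. These numbers are not a prediction, since the omitted constants can matter as much. They do indicate that the small two-loop term is a poor guide to the error when $L_6^r$ is extracted from this ratio.

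## Appendix A. The diagrams

We work in $d=4-2\epsilon$ Euclidean dimensions, set $F_0=1$ and omit a factor $1/16\pi^2$ per loop. Take $U=e^{i\sqrt2\phi}$ with $\phi=\phi_aT_a$, $\langle T_aT_b\rangle=\delta_{ab}$ and $[T_a,T_b]=if_{abc}T_c$. With ${\rm ad}=[\phi,\cdot\,]$, the lowest-order interactions are
$$-\tfrac1{12}\langle\partial\phi\,{\rm ad}^2\partial\phi+\chi\phi^4\rangle+\tfrac1{180}\langle\partial\phi\,{\rm ad}^4\partial\phi+\chi\phi^6\rangle .\tag{7}$$
Only even vertices contribute. Apart from the $p^8$ tree, every diagram is a single vertex with tadpoles, a ring with two self-energy insertions, or the basketball, in which four lines join two vertices.

We subtract each diagram minimally with the $R$-operation [15]. This commutes with momentum conservation and with cancelling propagators. Its counterterms differ from the standard ones by field redefinitions with pure-pole coefficients, which change neither $\Omega$ nor the renormalized constants. The subtracted tadpole contractions are
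$$\overline{\phi_a\phi_a}=g_a,\qquad \overline{\partial\phi_a\!\cdot\!\partial\phi_a}=-N_a,\qquad \overline{\partial_\mu\phi_a\partial_\nu\phi_a}=-\tfrac14\delta_{\mu\nu}\hat N_a .$$
The last applies when the indices are contracted outside the loop.

**Flavour algebra.** Use real fields $\pi_i,K_\alpha,\eta$, and let $\hat\tau_i$ be the Pauli matrices in real $4\times4$ form. Then
$$\langle\chi\phi\rangle=-\tfrac{4}{\sqrt6}\Delta\eta,\quad \langle\chi\phi^2\rangle=\sum x_a\phi_a^2,\quad \langle\phi^3\rangle=\tfrac{\eta}{\sqrt6}\big(3\pi^2-\eta^2-\tfrac32K^2\big)+\tfrac3{\sqrt8}\pi_iK\hat\tau_iK .$$
Higher powers follow from $\phi^3=\frac12\langle\phi^2\rangle\phi+\frac13\langle\phi^3\rangle$. In particular,
$$\langle\chi\phi^4\rangle=\tfrac p2\pi^4+\tfrac k2K^4+\tfrac h{18}\eta^4+\tfrac{p+k}2\pi^2K^2+p\pi^2\eta^2+\tfrac{3k-p}2K^2\eta^2-\tfrac{\Delta}{\sqrt3}\eta\pi_iK\hat\tau_iK,$$
$$\begin{aligned}\overline{\langle\chi\phi^6\rangle}={}&p\big[\tfrac{105}4P^3+30P^2Q+\tfrac{75}4P^2E+21PQ^2+6PQE+\tfrac{15}4PE^2-9Q^2E-8QE^2-\tfrac{155}{36}E^3\big]\\&+k\big[15P^2Q+42PQ^2+6PQE+48Q^3+30Q^2E+19QE^2+\tfrac{80}9E^3\big].\end{aligned}$$

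For fixed $a$, the sums of $f_{abc}^2$ over pairs of multiplets $bc$ are:

- $a=\pi$: 4 for $\pi\pi$ and 2 for $KK$;
- $a=K$: $\frac32$ for each of $\pi K,K\pi,\eta K,K\eta$;
- $a=\eta$: 6 for $KK$.

Hence $\overline{{\rm ad}^2}$ has eigenvalues $\theta_a=(4P+2Q,\ \frac32P+3Q+\frac32E,\ 6Q)$. Reordering the crossed contraction with one commutator gives
$$\overline{{\rm ad}^4}_a=\theta_a^2+\sum_{bc}f_{abc}^2\Big(2g_b\theta_c-\tfrac12\sum_{mn}f_{bmn}^2g_mg_n\Big),$$
that is,
$$\begin{aligned}\overline{{\rm ad}^4}_\pi&=40P^2+35PQ+12Q^2+3QE,\qquad \overline{{\rm ad}^4}_\eta=9Q(P+8Q+E),\\
\overline{{\rm ad}^4}_K&=\tfrac34(5P^2+34PQ+18PE+36Q^2+18QE+9E^2).\end{aligned}$$

**Tadpole diagrams.** A self-energy $Z_a(q^2+x_a)+\delta_a$ moves the pole to $x_a+\delta_a/(1+Z_a)$. At second order the ring therefore gives
$$\sum_a\big(\tfrac14\delta_a^2g_a'-\tfrac12Z_a\delta_ag_a\big),\qquad \delta_a=\delta_a^g+\delta_a^L,\quad Z_a=Z_a^L-\tfrac16\theta_a .\tag{8}$$
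The quadratic $p^6$ vertex gives $\frac12\sum\delta_a^Cg_a$. The six-point vertex and the pure-loop $Z\delta$ term of (8) give
$$\begin{aligned}&\tfrac1{180}\Big(\overline{\langle\chi\phi^6\rangle}-\sum N_a\overline{{\rm ad}^4}_a\Big)+\tfrac1{12}\sum\theta_a\delta_a^gg_a\\
&=\tfrac p{144}\big[-3P^3-24P^2Q-9P^2E-12PQ^2-48PQE+3PE^2+12Q^2E+24QE^2-\tfrac{31}9E^3\big]\\
&\quad+\tfrac k{144}\big[-48PQ^2-24PQE-48Q^3+48Q^2E-56QE^2+\tfrac{64}9E^3\big].\end{aligned}\tag{9}$$
The quartic $p^4$ vertex is
$$\begin{aligned}&-4\ell_1\langle(\partial\phi)^2\rangle^2-4\ell_2\langle\partial_\mu\phi\,\partial_\nu\phi\rangle^2-4\ell_3\langle(\partial\phi)^2(\partial\phi)^2\rangle\\
&-\ell_4\big[4\langle(\partial\phi)^2\rangle\langle\chi\phi^2\rangle+\tfrac23X\langle\partial\phi\,{\rm ad}^2\partial\phi\rangle\big]-\ell_5\big\langle\tfrac13\chi\{\partial\phi,{\rm ad}^2\partial\phi\}+(\partial\phi)^2\{\phi,\{\phi,\chi\}\}\big\rangle\\
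&-\ell_6\big[4\langle\chi\phi^2\rangle^2+\tfrac43X\langle\chi\phi^4\rangle\big]-\tfrac{16}3\ell_7\langle\chi\phi\rangle\langle\chi\phi^3\rangle-\tfrac23\ell_8\langle3\chi\phi^2\chi\phi^2+\chi^2\phi^4+4\chi\phi\chi\phi^3\rangle .\end{aligned}$$
Its contraction, added to the mixed terms $\sum(\frac1{12}\theta_a\delta_a^L-\frac12Z_a^L\delta_a^g)g_a$ of (8), is $\sum\ell_iA_i$.

**The basketball.** Let $D_i=q_i^2+x_i$, and let $s,t,u$ be $-(q_1+q_j)^2$ for $j=2,3,4$. With $w=s-\frac12(t+u)$, the off-shell amplitude from (7) is $V=v+\alpha w+\beta(t-u)$. Here $v$ is the fourth field derivative of $\langle\chi\phi^4\rangle/12$, and
$$\alpha=\tfrac16(f_{13b}f_{24b}+f_{14b}f_{23b}),\qquad \beta=\tfrac14f_{12b}f_{34b}.$$
The diagram equals $-\frac1{48}\sum[\![V^2]\!]$, where $[\![\ ]\!]$ is the subtracted integral with weight $1/D_1D_2D_3D_4$. In every flavour class we can order the lines so that $x_3=x_4$. Terms odd in $t-u$ then vanish. Table 2 gives the flavour sums.

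**Table 2.** Flavour sums for the basketball.

| lines | orderings | $\sum v^2$ | $\sum v\alpha$ | $\sum\alpha^2$ | $\sum\beta^2$ |
|---|---|---|---|---|---|
| $\pi\pi\pi\pi$ | 1 | $5p^2$ | 0 | 4 | 3 |
| $KKKK$ | 1 | $8k^2$ | 0 | 4 | 3 |
| $\eta\eta\eta\eta$ | 1 | $h^2/81$ | 0 | 0 | 0 |
| $\pi\pi\eta\eta$ | 6 | $p^2/3$ | 0 | 0 | 0 |
| $\pi\pi KK$ | 6 | $(p+k)^2/3$ | $(p+k)/3$ | 1/3 | 3/2 |
| $\eta\eta KK$ | 6 | $(3k-p)^2/9$ | $(3k-p)/3$ | 1 | 0 |
| $\pi\eta KK$ | 12 | $\Delta^2/9$ | $-\Delta/3$ | 1 | 0 |

Define $Y=\sum x_i$, $\Pi_i=\prod_{j\ne i}g_j$ and
$$I=[\![1]\!],\qquad S_{12|34}=-[\![q_3\!\cdot\!q_4]\!],\qquad J_{12|34}=[\![(q_1\!\cdot\!q_2)(q_3\!\cdot\!q_4)]\!].$$
The three pairings of $J$ must be kept distinct, because their subtractions differ. Cancelling propagators gives $[\![D_1]\!]=\Pi_1$, $[\![D_1s]\!]=(x_3+x_4)\Pi_1$ and $[\![D_1D_3]\!]=0$. Therefore
$$[\![s]\!]=2S+2x_3I-2\Pi_3,\qquad [\![(s-x_1-x_2)(s-x_3-x_4)]\!]=4J_{12|34}.$$
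Using the second relation in all three channels, together with $s+t+u=Y-\sum D_i$, we find, with $\nu=2x_3-\frac12(x_1+x_2)$,
$$\begin{aligned}
[\![w]\!]&=3S+\nu I+\tfrac12(\Pi_1+\Pi_2)-2\Pi_3,\\
[\![w^2]\!]&=9J_{12|34}+\tfrac32YS+\nu^2I+\tfrac14\big[(6x_3-x_1-3x_2)\Pi_1+(1\leftrightarrow2)\big]-5x_3\Pi_3,\\
[\![(t-u)^2]\!]&=16J_{13|24}-4J_{12|34}-2YS-4x_3^2I-4x_3(\Pi_1-\Pi_3)\qquad(x_1=x_2).
\end{aligned}\tag{10}$$
With Table 2, the $I,S,J$ terms give (4). The $\Pi_i$ terms give
$$\begin{aligned}&\tfrac p{144}[48P^3+24P^2Q+12PQ^2+48PQE-12Q^2E-24QE^2]\\&+\tfrac k{144}[-54P^2Q+48PQ^2+132PQE+48Q^3-48Q^2E+162QE^2].\end{aligned}$$
Adding (9) yields (3) and completes (2).

## Appendix B. The integrals

We evaluate the basketball in position space, following Refs. [8,16]. The scalar integral $I$ is also treated in Ref. [17]. Let $z$ be a quarter of the squared distance, and define $\lambda$ by $\exp(\epsilon\lambda)=\Gamma(1-\epsilon)\,[\mu^2z\exp(\gamma_E-1)]^\epsilon$. The measure is $z\,dz\exp(-\epsilon\lambda)/(1-\epsilon)$, and the propagator is
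$$G=\frac{\exp(\epsilon\lambda)}z\sum_n\frac{(xz)^n}{n!\,(\epsilon)_n}+\Big(g-\frac x\epsilon\Big)\sum_n\frac{(xz)^n}{n!\,(2-\epsilon)_n}.$$
Here $g-x/\epsilon$ is the bare tadpole. Also $\partial G_i\cdot\partial G_j=zG_i'G_j'$, with $G'=dG/dz$. At $\epsilon=0$ we have $G=2\sqrt{x/z}\,K_1(2\sqrt{xz})$ and $\lambda=\ln(\mu^2z)+2\gamma_E-1$.

Let ${\rm FP}[f]$ be the constant term when $\int_\delta^\infty f\,z\,dz$, at $\epsilon=0$, is expanded for small $\delta$ in powers of $\delta$ and $\lambda(\delta)$.

Split the $d$-dimensional integral at $\lambda=0$. In the inner part, a $z^{-2}$ term containing $j$ factors of the first series integrates to $1/[(j-1)\epsilon(1-\epsilon)]$. Only $j=2,3,4$ occur. Everything else tends to ${\rm FP}[f]$. Let $b_{ij}$ and $b_i$ be the coefficients of the $z^{-2}$ terms with bare tadpoles on lines $i,j$ and on line $i$ alone.

The one-loop subgraphs, with $l+l'=q$, have the poles
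$$\int\frac{\{1,\ l_\mu,\ l_\mu l'_\nu\}}{DD'}\simeq\frac1\epsilon\Big\{1,\ \tfrac12q_\mu,\ \tfrac16q_\mu q_\nu+\delta_{\mu\nu}\big(\tfrac1{12}q^2+\tfrac14(x+x')\big)\Big\}.$$
We close the other two lines in $d$ dimensions and subtract the result from $b_{ij}/[\epsilon(1-\epsilon)]$. This leaves finite coefficients $\kappa_{ij}$:
$$\begin{aligned}I:&\ \ \kappa_{ij}=1/(1-\epsilon),\\ S:&\ \ \kappa_{12}=-(x_1+x_2)/d,\quad\kappa_{13}=-x_3/d,\quad\kappa_{34}=0,\\ J:&\ \ \kappa_{12}=-2x_1x_2/d^2,\quad\kappa_{13}=-2(1+\epsilon)x_1x_3/(3d^2).\end{aligned}$$
The others follow by symmetry. The two-loop counterterms are pure poles times one bare tadpole. Up to a polynomial in the masses, the subtracted integral is therefore
$${\rm FP}[f]+\sum_{i<j}\kappa_{ij}\big|_{\epsilon=0}\,g_ig_j+\sum_ig_i\Big[\frac{b_i}{2\epsilon(1-\epsilon)}-\sum_{j\ne i}\frac{x_j\kappa_{ij}}\epsilon\Big]_{\epsilon^0}.\tag{11}$$

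Let $\xi_i=\sum_{j\ne i}x_j$ and $\zeta_i=\sum_{j\ne i}x_j^2$, and let $\bar\imath$ be the partner of $i$ in the pairing $12|34$. Reading $b_i$ off the series gives
$$I={\rm FP}[G_1G_2G_3G_4]+\sum_{i<j}g_ig_j+\sum_ig_i\big(\tfrac38x_i-\tfrac12\xi_i\big),\tag{12}$$
$$\begin{aligned}S={}&{\rm FP}[zG_1G_2G_3'^2]+\Big\{-\tfrac14x_1g_1g_2-\tfrac12x_3g_1g_3+x_3g_3\big(\tfrac{11}{36}x_3+\tfrac18x_1\big)\\&+g_1\big(-\tfrac1{144}x_1^2+\tfrac1{16}x_1x_2+\tfrac58x_2^2-\tfrac14x_1x_3+\tfrac34x_3^2\big)\\&+\tfrac4{27}x_1^3+\tfrac38x_1^2x_2-\tfrac34x_1^2x_3-\tfrac{11}{108}x_3^3+(1\leftrightarrow2)\Big\},\end{aligned}\tag{13}$$
$$\begin{aligned}J={}&{\rm FP}[z^2G_1'G_2'G_3'G_4']-\tfrac1{24}\sum_{i<j}N_iN_j-\tfrac1{12}(N_1N_2+N_3N_4)\\&+\sum_iN_i\big(\tfrac{11}{1152}x_i^2-\tfrac1{72}x_i\xi_i-\tfrac1{16}\xi_i^2+\tfrac{11}{96}\zeta_i+\tfrac1{24}x_{\bar\imath}^2\big).\end{aligned}\tag{14}$$

The polynomial in the last line of (13) extends to $x_3\ne x_4$ by averaging over those two masses. It cancels the polynomial boundary term in the partial integration that gives $[\![q_1\cdot(q_2+q_3+q_4)]\!]=x_1I-\Pi_1$, so this identity remains exact. The reduction of the basketball is then independent of the ordering of its lines. The polynomials omitted in (11) consequently sum to an $SU(3)$-invariant quartic polynomial in $\chi$, which only shifts the $r_j$.

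## Appendix C. Scale dependence and the limit $\hat m\to0$

A dot denotes $\mu^2\partial/\partial\mu^2$, so $\dot g=-x$. The derivative of ${\rm FP}[f]$ is the $z^{-2}$ coefficient of $f$ at $\lambda=0$. It follows from
$$G=\frac1z+(g+x\lambda)\Big(1+\frac{xz}2+\frac{x^2z^2}{12}+\frac{x^3z^3}{144}\Big)-\frac34x^2z-\frac7{36}x^3z^2-\frac{35}{1728}x^4z^3+\dots$$
We obtain
$$\dot I=\sum_{i<j}(g_ig_j+x_ix_j)+\sum_i\big[g_i(\tfrac12x_i-\xi_i)-\tfrac98x_i^2\big],$$
$$\begin{aligned}\dot S={}&(\tfrac12x_1-x_3)g_1g_2-x_3g_1g_3+g_1\big(\tfrac1{12}x_1^2+\tfrac14x_1x_2-\tfrac12x_2^2-x_1x_3+2x_3^2\big)+x_3g_3\big(\tfrac13x_3+\tfrac12x_1\big)\\&-\tfrac3{16}x_1^3-\tfrac{11}{16}x_1^2x_2+\tfrac74x_1^2x_3-\tfrac78x_1x_3^2-\tfrac14x_3^3+(1\leftrightarrow2),\end{aligned}$$
$$\begin{aligned}\dot J={}&\tfrac14\sum_{i<j}N_iN_j+\sum_iN_i\big(-\tfrac1{48}x_i^2+\tfrac16x_i\xi_i-\tfrac14\xi_i^2+\tfrac16\zeta_i+\tfrac1{12}x_{\bar\imath}^2\big)\\&+\sum_ix_i^2\big(\tfrac{17}{384}x_i^2-\tfrac7{24}x_i\xi_i+\tfrac3{16}\xi_i^2-\tfrac5{24}\zeta_i-\tfrac1{24}x_{\bar\imath}^2\big)+x_1x_2x_3x_4 .\end{aligned}$$

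Check 1 uses these with $\dot\ell_i=-\Gamma_i/2$ and $\Gamma_i=(\frac3{32},\frac3{16},0,\frac18,\frac38,\frac{11}{144},0,\frac5{48})$ [2]. For example, $k^2Q^2$ receives $\frac{53}{12}$ from the $\ell_i$, $-\frac49$ from the ring and $-\frac{143}{36}$ from $\mathcal B$, which sum to zero.

In check 4, the constant multiplying $p^4$ must run with the pure number $\frac{169}{64}-\frac6{64}-\frac{20}{64}=\frac{143}{64}$. The three terms come from $J$, from $I$ and from the running couplings in front of $\hat N_\pi^2$. The constant $\tilde r_{S0}$ of Ref. [10] is $-12$ times ours and runs with $\frac32\gamma^{(1)}$. Hence $\gamma^{(1)}=-143/8$.

For check 2, replace one pion propagator by the constant $P$, set $p=0$ and integrate by parts. The $\pi\pi KK$ terms of $\mathcal B$ give $-\frac38kPQ^2$, and the $\pi\eta KK$ terms give $\frac38kPQ^2-\frac34kPQE$. Thus $\tilde{\mathcal B}=\mathcal B+\frac34kPQE$ has no $p\ln p$ term.

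Finally, $\sigma_3=-\mathcal D\omega_8$, where $\mathcal D=\partial_p+\frac12\partial_k$ is evaluated at $p=0$, $k=1$. For $k=1$ and to first order in $p$,
$$\begin{aligned}\dot{\tilde{\mathcal B}}={}&-\tfrac{143}{36}Q^2-\tfrac89QE-\tfrac{103-575p}{648}E^2+\big(\tfrac{2581}{216}+\tfrac{118}{27}p\big)Q\\&+\big(\tfrac{4312}{729}-\tfrac{161}{81}p\big)E-\tfrac{127955}{46656}-\tfrac{11645}{1458}p .\end{aligned}$$
Restore $k$ by dimensional analysis, and use $\mathcal DQ=\frac12(L+1)$ and $\mathcal DE=\frac13(L+\rho+1)$. Since $\mathcal D\tilde{\mathcal B}$ depends only on $L$,
$$-\frac{d}{dL}\mathcal D\tilde{\mathcal B}=-\tfrac{12925}{1458}L^2+\tfrac{75271+510\rho}{2187}L-\tfrac{386719}{69984}+\tfrac{22783}{2187}\rho+\tfrac{841}{729}\rho^2.\tag{15}$$
The rest of $\mathcal T$ and the term $\frac14\sum(\delta_a^g)^2g_a'$ contribute to $\mathcal D\omega_8$
$$\tfrac{5293}{2187}L^3+\tfrac{1451+3106\rho}{729}L^2+\tfrac{92+1615\rho+1567\rho^2}{729}L+{\rm const}.\tag{16}$$
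Integrating (15) and subtracting (16) gives (6).
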